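\documentclass[leqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\Mat}{\mathrm{Mat}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\ad}{\mathrm{ad}\,}

\begin{document}
\title[Harmonic Analysis on Kac--Moody Symmetric Spaces]
{Obstructions to Harmonic Analysis on Kac--Moody Symmetric Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{43A85, 22E66, 20G44, 28C10}
\keywords{Kac--Moody groups; Symmetric spaces; Analytic vectors;
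Quasi--invariant measures; Spherical functions}

\begin{abstract}
Harmonic analysis on a riemannian symmetric space $G/K$ uses
quasi--invariant measures and unitary representations with many analytic
vectors. Both remain available for the classical direct limits. We show
that both disappear when the exceptional series is propagated to $E_{10}$
and beyond. Let $G$ be a split real Kac--Moody group of symmetrizable
indefinite type and rank at least three. We prove that (i) every analytic
vector in a unitary representation of $G$ is $G$--fixed, and (ii) the only
quasi--invariant probability measure on the full dual of a nontrivial
irreducible integrable highest weight module $V$ is the point mass at
zero. Thus there is no quasi--invariant measure on the thick flag manifolds
or on the highest weight completions of $G/K$, and every unitary
representation of $G\ltimes V$ is trivial on $V$. The proofs iterate
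volume estimates on Heisenberg groups of exponentially growing dimension.
\end{abstract}

\maketitle

\section{Introduction}

\noindent
Let $G/K$ be a riemannian symmetric space of noncompact type. Its harmonic
analysis starts from two facts. First, $G/K$ and the flag manifold $G/B$
carry quasi--invariant measures. They give $L^2(G/K)$, the unitary
principal series, and the spherical functions
\begin{equation}\label{spherical}
\varphi(x)=\langle \pi(x)e,e\rangle,\qquad e \text{ a $K$--fixed unit vector}.
\end{equation}
Second, analytic vectors are dense in every unitary representation
\cite{N}, so representations can be studied through the Lie algebra.
\medskip

Infinite dimensional symmetric spaces arise when one keeps adding nodes to
a Dynkin diagram. For the classical diagrams this process, called
propagation, leads to direct limits $\varinjlim G_n/K_n$. Dawson,
\'Olafsson and Wolf \cite{DOW} considered limits of nontrivial spherical
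highest weight modules $V$ in the compact case. There is always a
$K$--fixed functional $e^*\in V^*$, and they proved that it is a Hilbert
space vector exactly when the rank stays bounded. In infinite rank one still
has a large supply of other spherical representations, through the work of
Olshanskii \cite{O} and Pickrell \cite{P1}.
\medskip

One can also propagate the exceptional series $E_6,E_7,E_8,E_9,E_{10},\dots$.
This gives examples of the Kac--Moody symmetric spaces of Freyn, Hartnick,
Horn and K\"ohl \cite{FHHK}. They have finite rank, so \cite{DOW} might
suggest that they behave well. In affine type, such as $E_9$, evaluation
homomorphisms give many unitary representations with analytic vectors.
Pickrell \cite{P2} studied invariant measures on formal completions of
Kac--Moody groups and constructed them for the compact forms of loop groups.
In indefinite type the compact form has its unitary highest weight modules
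\cite[Chapter 11]{K}, but little is known for the split form. Hartnick and
K\"ohl \cite{HK} proved property (T) in the two--spherical case. We know of
no earlier construction of a nontrivial continuous unitary representation of
$E_{10}(\R)$, and of no earlier obstruction to one. The problem also arises
in physics, where one wants to quantize motion on $E_{10}/K(E_{10})$; see
\cite{DHN}, \cite{BGH} and \cite{KN}.
\medskip

Here we show that both of the facts above fail for every split real
Kac--Moody group of symmetrizable indefinite type and rank at least three.
Theorem \ref{main1} says that an analytic vector in a unitary representation
of $G$ is $G$--fixed. It also covers vectors of any Gevrey order in a
differentiable representation. Theorem \ref{main2} says that no
quasi--invariant measure lives on $V^*\setminus\{0\}$, for any nontrivial
irreducible integrable highest weight module $V$. That theorem has no
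regularity hypothesis. It rules out the usual construction of the principal
series on the thick flag manifold, and of $L^2(G/K)$ on the completion of
$G/K$ defined by $e^*$. We do not decide whether there are continuous unitary
representations with no regular vectors at all.
\medskip

The common source of the two theorems is in Section \ref{sec-heis}. A set
that is thick along two subgroups of a Heisenberg group is thick along their
commutator, and one gains the square root of a dimension. In indefinite type
the dimensions grow exponentially and the gains accumulate without bound.
Related ideas occur in the high entropy method of Einsiedler and Katok
\cite{EK}, in Erschler's estimates of F\o lner functions \cite{Er}, and in
the Loomis--Whitney inequalities on Heisenberg groups \cite{FP}. Spherical
functions are discussed in Section \ref{sec-sph}.

\section{Kac--Moody Groups and Their Representations}\label{sec-km}

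\noindent
In this section we fix notation and state the results. Our reference for
Kac--Moody algebras is \cite{K}.
\medskip

Throughout, $\mathbf A$ is an indecomposable symmetrizable generalized Cartan
matrix of indefinite type and size at least $3$. Let $\fg$ be the real Lie
algebra with generators $e_i,f_i,h_i$ and the Chevalley--Serre relations of
$\mathbf A$. Let $W$ be its Weyl group and $G$ the minimal simply connected
split real Kac--Moody group; see \cite{FHHK}. The group $G$ is generated by
the subgroups $\exp(\R X)$, where $X$ is a real root vector, and it acts on
every integrable $\fg$--module. Its invariant subspaces there are the
$\fg$--submodules. The subgroup $K$ generated by the $\exp\R(e_i-f_i)$
contains representatives for $W$. Since $\mathbf A$ is indecomposable, any
nonzero real root vector generates $\fg$ as an ideal.
\medskip

A unitary representation $(\pi,\cH)$ of $G$ is always assumed strongly
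continuous on each real root subgroup. This holds if $\pi$ is continuous for
the Kac--Peterson topology. We consider actions $d\pi$ of $\fg$ on subspaces
of $\cH$ such that
\begin{equation}\label{deriv}
d\pi(X)v=\tfrac{d}{dt}\big|_{t=0}\,\pi(\exp tX)v
\quad\text{for real root vectors } X .
\end{equation}

A vector $v$ is \emph{analytic} if it lies in a subspace that carries a
representation $d\pi$ of $\fg$ satisfying (\ref{deriv}), and if for every
finite set $F$ of real root vectors there is a constant $C$ with
\[
\|d\pi(X_1)\cdots d\pi(X_n)v\|\leqq C^n\,n!\qquad (n\geqq1,\ X_j\in F).
\]

We call $\pi$ \emph{differentiable} if we are given a dense $G$--invariant
subspace $\cD$ and skew--symmetric operators $d\pi(X):\cD\to\cH$, linear in
$X\in\fg$, that satisfy (\ref{deriv}) and
$\pi(g)d\pi(X)\pi(g)^{-1}=d\pi(\Ad(g)X)$. A vector $v\in\cD$ is then
\emph{moderate of order} $s\geqq0$ if for every finite set $F$ of real root
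vectors there is a constant $C$ with
\begin{equation}\label{moderate}
\|d\pi([X_1,[X_2,\dots,[X_{n-1},X_n]\dots]])v\|\leqq C^n(n!)^s
\qquad (n\geqq1,\ X_j\in F).
\end{equation}
This condition involves only first derivatives of $v$. It follows from a
Gevrey estimate of order $s$ for products, by expanding the brackets.

\begin{theorem}\label{main1}
Let $\pi$ be a unitary representation of $G$.
\begin{enumerate}
\item[{\rm 1.}] Every analytic vector is $G$--fixed.
\item[{\rm 2.}] If $\pi$ is differentiable, every vector that is moderate of
some order is $G$--fixed.
\end{enumerate}
\end{theorem}

If $V$ has countable dimension, its algebraic dual $V^*$ is a countable
product of lines, and we give it the product Borel structure. A measure is
\emph{quasi--invariant} if every group element preserves its null sets. For
this notion there is no loss in replacing nonzero $\sigma$--finite measures by
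probability measures.

\begin{theorem}\label{main2}
Let $V$ be a nontrivial irreducible integrable highest weight module of $\fg$.
The only $G$--quasi--invariant probability measure on $V^*$ is the point mass
at $0$.
\end{theorem}

\begin{corollary}\label{cor}
Let $V$ be as above.
\begin{enumerate}
\item[{\rm 1.}] A Borel $G$--space with an equivariant Borel map to the
projective space $\mathbb P(V^*)$ has no quasi--invariant probability measure.
\item[{\rm 2.}] A unitary representation of $G\ltimes V$ that is continuous on
the real root subgroups and on the lines in $V$ is trivial on $V$.
\end{enumerate}
\end{corollary}

The proofs have three steps. We first find a subgroup of $G$ that acts on a
part of $V$, or of $\fg$, as a group of elementary matrices over a free algebra
acts on its own matrix coordinates. We then show that almost invariance under
the generators of that group forces the coordinates of degree $n$ to be as
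large as $(n!)^s$, where $s$ can be made arbitrarily large. Finally we compare
this with an upper bound. In Theorem \ref{main1} the upper bound is the
hypothesis, and in Theorem \ref{main2} it comes from the opposite root groups.

\section{Matrices over a Free Algebra}\label{sec-free}

\noindent
In this section we carry out the first step. Call a finite family
$\{\beta_j\}$ of real roots of the same length \emph{separated} if, for
$i\ne j$, the integer $b_{ij}=\langle\beta_j,\beta_i^\vee\rangle$ is at most
$-3$ and $\beta_i-\beta_j$ is not a root. Let $(E_j,H_j,F_j)$ be an
$\mathfrak{sl}_2$--triple for $\beta_j$. Then $[E_i,F_j]=0$ for $i\ne j$. By
$\mathfrak{sl}_2$--theory the triples satisfy all the Chevalley--Serre relations
of the symmetric matrix $\mathbf B=(b_{ij})$.

\begin{lemma}\label{roots}
There are separated families of positive roots of every finite size.
\end{lemma}

\begin{proof}
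The Coxeter group $W$ is irreducible. It is neither finite nor affine: otherwise
all its Coxeter exponents would be finite, because its rank is at least $3$, and
the symmetrization of $\mathbf A$ would be positive semidefinite. By a theorem of
Edgar \cite{Ed}, such a group has a reflection subgroup that is a universal
Coxeter group of rank $3$. Equivalently (see \cite{DHR}) there are positive real
roots $\delta_1,\delta_2,\delta_3$ with
$(\delta_i|\delta_j)\leqq-|\delta_i|\,|\delta_j|$ for $i\ne j$.

Let $w=r_1\cdots r_m$ be an alternating word in the reflections
$s_{\delta_1},s_{\delta_2}$. It is reduced in the infinite dihedral group that
they generate. So each term in
\[
w\delta_3-\delta_3=\sum_{j=1}^m r_1\cdots r_{j-1}(r_j\delta_3-\delta_3)
\]
is a nonzero combination of $\delta_1,\delta_2$ with nonnegative integer
coefficients. Thus $w\delta_3$ is positive and $(\delta_3|w\delta_3)\to-\infty$ as
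$m\to\infty$. Take $\beta_j=(s_{\delta_1}s_{\delta_2})^{jr}\delta_3$ with $r$
large. Then $b_{ij}\leqq-3$ for $i\ne j$, and
$(\beta_i-\beta_j|\beta_i-\beta_j)$ exceeds the square length of every root.
\end{proof}

\begin{lemma}\label{vector}
Let $V$ be $\fg$, or a module as in Theorem {\rm\ref{main2}}. For every $\ell$
there are a separated family $\beta_1,\dots,\beta_\ell$ and a vector
$0\ne v_0\in V$ such that $E_jv_0=0$ and $H_jv_0=\mu_jv_0$, with integers
$\mu_j\geqq1$. If $V=\fg$ then $v_0$ can be chosen to be a real root vector.
\end{lemma}

\begin{proof}
Start with a separated family $\beta_0,\dots,\beta_\ell$ of positive roots. If
$V=\fg$ take $v_0=F_0$.

Otherwise $H_0$ acts nontrivially on $V$. Among the weights that do not vanish on
all the $H_j$, choose one of maximal height, say $\lambda$, and let $v_0$ have
weight $\lambda$. If $E_jv_0\ne0$ then the last nonzero vector $E_j^rv_0$ has
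positive $H_j$--weight, contrary to maximality. So $E_jv_0=0$ and
$\lambda(H_j)\geqq0$ for all $j$. After renumbering, $\lambda(H_0)>0$. Now replace
$\beta_j$, $j\geqq1$, by $s_{\beta_0}\beta_j=\beta_j+c_j\beta_0$, where
$c_j=-b_{0j}$. The new family is separated, its root vectors
$(\ad E_0)^{c_j}E_j$ annihilate $v_0$, and $\lambda(H_j+c_jH_0)\geqq1$.
\end{proof}

Let $\cA=\bigoplus_n\cA_n$ be the free associative real algebra on
$t_1,\dots,t_k$. The words $w$ of length $n$ form a basis of $\cA_n$. They identify
$\cA_n$ with $\R^{k^n}$ and fix its Lebesgue measure. Let $N$ be the group of
$3\times3$ matrices of formal series in $t_1,\dots,t_k$ whose constant term is
the identity matrix. Write $\varepsilon_{ij}$ for the matrix units and
$e_{ij}(x)=1+x\varepsilon_{ij}$ for $i\ne j$. Let $\cE\subset N$ be the group
generated by the $6k$ \emph{basic subgroups} $e_{ij}(\R t_c)$. For distinct $i,l,j$,
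\begin{equation}\label{steinberg}
e_{il}(x)\,e_{lj}(u)\,e_{il}(-x)=e_{lj}(u)\,e_{ij}(xu).
\end{equation}
Hence, for a word $w$ of length $n\geqq1$, the element $e_{ij}(rw)$ is a product
of elements $e_{i'j'}(\pm|r|^{1/n}t_c)$ whose number depends only on $n$. In
particular $\cE$ contains the vector groups $e_{ij}(\cA_n)$.
\medskip

Apply Lemma \ref{vector} with $\ell=6k$, and index the roots by the triples
$\iota=(i,j,c)$ with $i\ne j$. Put $T_\iota=t_c\varepsilon_{ij}$. Let $\Gamma$ be
the free product of $\ell$ copies of $\R$. It maps to $G$ by sending $r$ in the
$\iota^{\rm th}$ copy to $\exp(rE_\iota)$, and so it acts on $V$. It also maps onto
$\cE$ by sending that element to $1+rT_\iota$. We write the second map as
$g\mapsto\bar g$.

\begin{proposition}\label{coords}
There are vectors $m_{ij}^w\in V$, indexed by $1\leqq i,j\leqq3$ and the words $w$,
such that $m_{ij}^{\emptyset}=\delta_{ij}v_0$ and the following hold.
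\begin{enumerate}
\item[{\rm 1.}] The formal sum $\mathbf m=\sum w\varepsilon_{ij}\otimes m_{ij}^w$
satisfies $(1\otimes g^{-1})\mathbf m=(\bar g\otimes1)\mathbf m$ for $g\in\Gamma$.
\item[{\rm 2.}] If $w$ has length $n$ then
$m_{ij}^w=\sum_J c_JF_Jv_0$ with $\sum|c_J|\leqq(48\ell)^n$. Here
$J=(\iota_1,\dots,\iota_n)$ and $F_J=F_{\iota_1}\cdots F_{\iota_n}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $M$ be the span of the $F_Jv_0$. By \cite[Lemma 9.10, Theorem 9.11, Corollary
10.4]{K} it is the irreducible module of highest weight $\mu=(\mu_\iota)$ for the
Kac--Moody algebra of $\mathbf B$. Moreover it is the quotient of the free algebra on
the $F_\iota$ by the two--sided ideal of Serre relations and the left ideal generated
by the $F_\iota^{\mu_\iota+1}$. Write $M=\bigoplus M_n$, graded by the length of $J$.

Since $T_\iota^2=0$ we have $(\ad T_\iota)^3=0$. So there is a linear map
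$\psi:M\to\Mat_3(\cA)$ with $\psi(v_0)=1$ and $\psi(F_\iota y)=-T_\iota\psi(y)$. The
contravariant form on $M$ is nondegenerate on each $M_n$ and satisfies $(v_0,v_0)=1$
and $(E_\iota y,y')=(y,F_\iota y')$. Define $m_{ij}^w\in M_{|w|}$ by requiring that
$(m_{ij}^w,y)$ be the coefficient of $w\varepsilon_{ij}$ in $\psi(y)$. Then
$(1\otimes E_\iota)\mathbf m=-(T_\iota\otimes1)\mathbf m$. This gives the first
assertion for the generators of $\Gamma$, hence for all of $\Gamma$. It also gives
\begin{equation}\label{EJ}
E_Jm_{ij}^w\in\{0,\pm v_0\}\quad\text{if } |J|=|w| .
\end{equation}

For the second assertion we use the roots and the invariant form of $\mathbf B$, with
simple roots of square length $2$. For a positive root $\alpha$ let $x_\alpha^r$ and
$x_{-\alpha}^r$ be dual bases of the opposite root spaces, and put
$\Omega_\alpha=\sum_rx_{-\alpha}^r\otimes x_\alpha^r$. Define the \emph{cost} of a
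tensor as the infimum of $\sum|c_{JJ'}|$ over its expansions
$\sum c_{JJ'}F_J\otimes E_{J'}$. By \cite[\S11.6]{K}, if $\alpha$ is not simple then
\[
\big(2(\rho|\alpha)-(\alpha|\alpha)\big)\,\Omega_\alpha
=\sum_{\alpha'+\alpha''=\alpha}\ \sum_{r,r'}\,
[x_{-\alpha'}^r,x_{-\alpha''}^{r'}]\otimes[x_{\alpha''}^{r'},x_{\alpha'}^r],
\]
and the factor on the left is a positive integer. The total cost $a_n$ of the
$\Omega_\alpha$ of height $n$ therefore satisfies $a_1\leqq\ell$ and
$a_n\leqq4\sum_{0<i<n}a_ia_{n-i}$. Comparison with the Catalan numbers gives
$a_n\leqq(16\ell)^n$.

If $0\ne y\in M$ has weight $\mu-\beta$ with $\beta\ne0$, the Casimir operator gives
\[
\big(|\mu+\rho|^2-|\mu-\beta+\rho|^2\big)\,y
=2\sum_{\alpha>0}\sum_r x_{-\alpha}^rx_\alpha^r\,y .
\]
The factor on the left is again a positive integer \cite[Proposition 11.4]{K}. Apply
the same identity to each $x_\alpha^ry$ and continue until the highest weight is
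reached. This writes the identity operator of the weight space as
$\sum c_{JJ'}F_JE_{J'}$, where $E_{J'}$ has weight $\beta$. The total cost $b_n$ of these
expansions, over all $\beta$ of height $n$, satisfies $b_0=1$ and
$b_n\leqq2\sum_{i=1}^na_ib_{n-i}$. Hence $b_n\leqq(48\ell)^n$. The expansion for $\beta$
annihilates the other weight spaces in $M_n$, so the sum over $\beta$ is the identity of
$M_n$. Apply it to $m_{ij}^w$ and use (\ref{EJ}).
\end{proof}

\section{Estimates on Heisenberg Groups}\label{sec-heis}

\noindent
In this section we work only with $\cE$ and $N$. We prove one estimate for spectral
measures and one for measures on $N$. They use the same constants.
\medskip

Assume $k\geqq10^5$ and let $T\geqq\log k$. For $n\geqq1$ put
\[
L_n=e^{Tn^2},\qquad
\gamma_n=\exp\Big((2n-1)T-\tfrac{\log k}{10}\,n\log n\Big).
\]
Note that $\gamma_n\geqq e^T$ for $n\leqq3$. When $n\geqq4$ is given we write
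\[
a=\lfloor n/4\rfloor,\quad b=n-a,\quad p=k^a,\quad q=k^b,
\]
\[
\eta=e^{-T/4}\gamma_a^{-1},\quad \theta=e^{T/4}\gamma_b,\quad
\Delta=(\eta\sqrt p/7)^p,\quad \kappa=L_n^{-8p^2}.
\]
Then $a\geqq n/7$, $q\geqq p^3$, $p\geqq10^3n^2$, $14/\eta\leqq L_n$ and
$2\theta\leqq L_n$. For $x_0,\dots,x_p\in\R^p$ let $D(x_0,\dots,x_p)$ be the absolute
value of the determinant with rows $(1,x_t)$. Lebesgue and Haar measures are denoted by
$|\cdot|$.

\begin{lemma}\label{det}
Let $n\geqq4$ and $R\leqq L_n$, and let $Q\subset[-R,R]^p$ have measure at least
$\eta^p$. Then the set of points of $Q^{p+1}$ at which $D\geqq\Delta$ has measure at least
$\kappa(2R)^{p(p+1)}$. Furthermore
\begin{equation}\label{numerical}
\kappa^{-3p}\,(2L_n)^q\,\theta^{q(p+1)}\,\Delta^{-q}\leqq\gamma_n^{pq}.
\end{equation}
\end{lemma}

\begin{proof}
Let the $x_t$ be independent and uniform on $Q$, with covariance matrix $\Sigma$. Expanding
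the determinant gives the classical formula $\mathbb E D^2=(p+1)!\,\det\Sigma$. The Gaussian
law maximizes entropy for a given covariance, so $\det\Sigma\geqq(2\pi e)^{-p}|Q|^2$. As
$(p+1)!\geqq2(p/e)^p$ and $2\pi e^2<49$, we obtain $\mathbb E D^2\geqq2\Delta^2$. Hadamard's
inequality gives $D\leqq(2R\sqrt p)^p$. Thus $D\geqq\Delta$ with probability at least
$(\eta/14R)^{2p}$. The set in question has measure at least
\[
\eta^{p(p+1)}(\eta/14R)^{2p}\geqq(2R)^{p(p+1)}L_n^{-2p(p+3)}\geqq\kappa(2R)^{p(p+1)}.
\]

Next, $n\log n-a\log a-b\log b\leqq n\log2\leqq5a$. Therefore
\begin{equation}\label{gain}
\gamma_a\gamma_b\,p^{-1/2}\leqq e^{-T}\gamma_n .
\end{equation}
The $(pq)^{\rm th}$ root of the left side of (\ref{numerical}) is
\[
L_n^{24p^2/q}(2L_n\theta)^{1/p}\,\frac{7\theta}{\eta\sqrt p}
\leqq L_n^{26/p}\cdot7e^{-T/2}\gamma_n\leqq7e^{-T/4}\gamma_n\leqq\gamma_n.\qedhere
\]
\end{proof}

The factor $p^{-1/2}$ in (\ref{gain}) is the gain mentioned in the Introduction. To pass
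from degrees $a$ and $b$ to degree $n$ we use, for distinct $i,l,j$,
\begin{equation}\label{XUZ}
X=e_{il}(\cA_a)\simeq\R^p,\quad U=e_{lj}(\cA_b)\simeq\R^q,\quad
Z=e_{ij}(\cA_n)\simeq\R^p\otimes\R^q .
\end{equation}
The product $xu$ in (\ref{steinberg}) is now $x\otimes u$. The group $UZ$ is abelian and
is normalized by $X$.

\begin{proposition}\label{spectral}
Let $\sigma$ be a unitary representation of $\cE$ that is continuous on the basic subgroups.
Let $\xi$ be a unit vector such that
\begin{equation}\label{holder}
\|\sigma(e_{ij}(rt_c))\xi-\xi\|^2\leqq C|r|\qquad\text{for all } i,j,c,r .
\end{equation}
Let $P_n$ be the projection valued measure on $\R^{k^n}$ of the restriction of $\sigma$ to
$e_{12}(\cA_n)$. For all large $n$ there is a Borel set $S_n$ with
\[
\|\xi-P_n(S_n)\xi\|\leqq3/n,\qquad |S_n|^{1/k^n}\leqq n^{(28-\frac1{10}\log k)\,n}.
\]
\end{proposition}

\begin{proof}
By the remark after (\ref{steinberg}), $\sigma$ is continuous on each group $e_{ij}(\cA_n)$.
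We write its characters as $y\mapsto e^{2\pi i\lambda\cdot y}$. Put $\epsilon=e^{-T/7}$. We
claim that, if $T$ is large enough, then for all $n$ and all $Y=e_{ij}(\cA_n)$ there is a
closed set $S_Y$ such that
\begin{equation}\label{claim}
\|\xi-P_Y(S_Y)\xi\|\leqq(3n-2)\epsilon,\qquad |S_Y^+|\leqq\gamma_n^{\dim Y}.
\end{equation}
Here $P_Y$ is the projection valued measure for $Y$, and $S_Y^+$ is the open
$L_n^{-1}$--neighborhood of $S_Y$ for the maximum norm. The Proposition follows by taking
$T=14\log n$.

Suppose $n\leqq3$. For words $w$ of length $n$ and $|r|\leqq1$ we have
$\|\sigma(e_{ij}(rw))\xi-\xi\|^2\leqq C'|r|^{1/3}$. By the truncation inequality for
characteristic functions, the spectral measure of $\xi$ gives mass $O(e^{-T/3})$ to the
complement of $[-e^T/4,e^T/4]^{\dim Y}$. This cube satisfies (\ref{claim}) for large $T$.

Now let $n\geqq4$, and assume (\ref{claim}) for the groups $X$ and $U$ of (\ref{XUZ}). Put
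$R=pL_a/\epsilon$. Then $2pRL_b\leqq L_n$. Let $h$ be the convolution of the indicator function
of $S_X^+$ with the Fej\'er kernel
$\prod_{t=1}^pR\big(\frac{\sin\pi R\lambda_t}{\pi R\lambda_t}\big)^2$. That kernel is a
probability density with mass at most $\epsilon$ outside $(-L_a^{-1},L_a^{-1})^p$. So
$0\leqq h\leqq1$, and $h\geqq1-\epsilon$ on $S_X$. Also $h$ is the Fourier transform of a
continuous function $f$ on $X$ supported in $[-R,R]^p$. Thus
\begin{equation}\label{fejer}
\|\sigma(f)\|\leqq1,\qquad\|\xi-\sigma(f)\xi\|\leqq(3a-1)\epsilon,\qquad
\|f\|_2^2\leqq\gamma_a^p .
\end{equation}

Let $P$ be the projection valued measure for $UZ$. Write the characters of $UZ$ as pairs
$(\lambda,\Lambda)$, where $\lambda\in\R^q$ and $\Lambda$ is a $q\times p$ matrix. By
(\ref{steinberg}),
\[
\sigma(x)P_U(S_U)\sigma(x)^{-1}=P(S_x),\quad\text{where }
S_x=\{(\lambda,\Lambda)\mid\lambda+\Lambda x\in S_U\}.
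\]
Let $B$ be the set of $(\lambda,\Lambda)$ such that
\[
\big|\{x\in[-R,R]^p\mid\lambda+\Lambda x\in S_U\}\big|\geqq\eta^p .
\]
For any unit vector $\xi'$, the Cauchy--Schwarz inequality and Fubini's theorem give
\begin{align*}
|\langle\sigma(f)P_U(S_U)\xi,P(B^c)\xi'\rangle|
&\leqq\int|f(x)|\,\|P(S_x\setminus B)\xi'\|\,dx\\
&\leqq\|f\|_2\,\eta^{p/2}\leqq e^{-Tp/8}\leqq\epsilon .
\end{align*}
With (\ref{fejer}) this shows that
\[
\|P(B^c)\xi\|\leqq(3a-1)\epsilon+(3b-2)\epsilon+\epsilon=(3n-2)\epsilon .
\]
Let $S_Z$ be the closure of the projection of $B$ to the variable $\Lambda$. It satisfies the
first inequality of (\ref{claim}).

Define $B^+$ in the same way as $B$, with $S_U^+$ in place of $S_U$. Since $2pRL_b\leqq L_n$, a
point of $B$ stays in $B^+$ when the entries of $\lambda$ change by less than $(2L_b)^{-1}$ and
those of $\Lambda$ by less than $L_n^{-1}$. Hence $|B^+|\geqq L_b^{-q}|S_Z^+|$. For fixed
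$x_0,\dots,x_p$ the linear map $(\lambda,\Lambda)\mapsto(\lambda+\Lambda x_t)_{t=0}^p$ has Jacobian
$D^q$. So, if $D\geqq\Delta$, the set on which all $\lambda+\Lambda x_t$ lie in $S_U^+$ has measure
at most $\gamma_b^{q(p+1)}\Delta^{-q}$. Integrate this over the tuples in $[-R,R]^{p(p+1)}$ with
$D\geqq\Delta$, and apply Lemma \ref{det} at each point of $B^+$. We find
$\kappa|B^+|\leqq\gamma_b^{q(p+1)}\Delta^{-q}$. Now (\ref{numerical}) gives
$|S_Z^+|\leqq\gamma_n^{pq}$, which completes the induction.
\end{proof}

A quasi--invariant measure need not supply a vector that satisfies (\ref{holder}), so we need a
second argument. For $s\geqq0$ let $\cB_s(C)$ be the set of elements of $N$ whose coefficients in
each degree $n$ have absolute value at most $C^n(n!)^s$. Expansion over the factorizations of a word
shows that $\cB_s(C)\cB_s(C)$ and $\cB_s(C)\cB_s(C)^{-1}$ are contained in $\cB_s(6C)$.

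\begin{proposition}\label{nomeasure}
If $\log k>10s$, then no $\cE$--quasi--invariant probability measure on $N$ is carried by
$\bigcup_C\cB_s(C)$. Here $\cE$ acts by left translation.
\end{proposition}

\begin{proof}
Suppose that $\nu$ is such a measure. For a nonsingular Borel action of $\R$, translation of the
measure is continuous in total variation. By the remark after (\ref{steinberg}), the same then holds
for each $e_{ij}(\cA_n)$. Let $\nu'$ be the normalized restriction of $\nu$ to $\cB_s(C)$. For $C$
large and $\delta>0$ small,
\begin{equation}\label{almost}
\|y\nu'-\nu'\|\leqq\tfrac1{100}\quad\text{for } y\in e_{ij}(\cA_n),\ n\leqq3,\
\|y\|_\infty\leqq\delta .
\end{equation}
Put $C_n=(36C)^n(n!)^s$. Fix $T\geqq\log k$ with $e^T\geqq\delta^{-1}$ and $L_n\geqq C_n$ for all $n$.

Let $r\geqq4$, and let $N^r$ be the nilpotent Lie group obtained from $N$ by discarding degrees
greater than $r$. Push $\nu'$ to $N^r$ and convolve on the right with a continuous probability density
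supported in the image of $\cB_s(C)$. The result is a continuous density $f$ that still satisfies
(\ref{almost}). In the group $N^r\times\R$ consider the set
\[
\Omega=\{(\omega,t)\mid0<t<f(\omega)\},\qquad|\Omega|=1 .
\]
If $h\in N^r$ moves some point of $\Omega$ into $\Omega$, then its coefficients of degree $n$ are at
most $C_n$.

Let $Y$ be one of the groups $e_{ij}(\cA_n)$ and let $A$ be a Borel set in $N^r\times\R$. The
\emph{$Y$--fiber} of $A$ at $\omega$ is $\{y\in Y\mid y\omega\in A\}$. We write $[A]_Y$ for the quotient
measure of the image of $A$ in the space of $Y$--orbits. Such images are analytic sets, hence
measurable. We will construct Borel sets
$\Omega\supset\Omega_3\supset\dots\supset\Omega_r$ of measure at least $1/2$ such that
\begin{equation}\label{proj}
[\Omega_n]_Y\leqq\gamma_m^{\dim Y}\quad\text{for all } Y=e_{ij}(\cA_m),\ m\leqq n .
\end{equation}
This will give $1/2\leqq|\Omega_r|\leqq(2C_r\gamma_r)^{k^r}$. But $T$ does not depend on $r$, so
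$C_r\gamma_r\to0$, a contradiction.

For each of the $18$ groups $Y$ with $m\leqq3$, remove from $\Omega$ the points whose $Y$--fiber has
measure less than $\frac12(2\delta)^{\dim Y}$. Averaging (\ref{almost}) over $y$ shows that each removed
set has measure at most $1/50$. The remainder $\Omega_3$ has measure at least $0.64$, and
$[\Omega_3]_Y\leqq\delta^{-\dim Y}$. Thus (\ref{proj}) holds for $n=3$.

Suppose that $\Omega_{n-1}$ has been constructed, and take $X,U,Z$ as in (\ref{XUZ}). Let $\Omega'$ be the
set of points of $\Omega_{n-1}$ at which the $Z$--fiber of $\Omega_{n-1}$ has measure less than
$\gamma_n^{-pq}$. It suffices to prove that $|\Omega'|<e^{-nT}$. Indeed, we then obtain $\Omega_n$ by
removing these sets for the six choices of $Z$, and $6\sum_{n\geqq4}e^{-nT}<0.1$.

Assume that $|\Omega'|\geqq e^{-nT}$. By (\ref{proj}),
\[
8\eta^p[\Omega']_X+\theta^{-q}[\Omega']_U\leqq8e^{-Tp/4}+e^{-Tq/4}\leqq2|\Omega'| .
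\]
All the groups involved are unimodular, so these measures disintegrate over the orbits of $XUZ$. Hence
the same inequality holds on some orbit that meets $\Omega'$ in positive measure. Choose a base point in
$\Omega'$ on that orbit and use the coordinates $e_{il}(x)e_{lj}(u)e_{ij}(z)$. We obtain a bounded set $A$
of triples $(x,u,z)$, with $|A|>0$, on which $\|x\|_\infty,\|u\|_\infty\leqq L_n$. The $X$--orbits are the
level sets of $(u,z)$. The $U$--orbits are the level sets of $(x,\tau_x(u,z))$, where
$\tau_x(u,z)=z+x\otimes u$. Let $A_x$ be the slice of $A$ at $x$ and put $B=\bigcup_xA_x$. Our inequality reads
\begin{equation}\label{oneorbit}
8\eta^p|B|+\theta^{-q}\int|\tau_xA_x|\,dx\leqq2|A| .
\end{equation}

Call $x$ good if $|\tau_xA_x|\leqq4\theta^q|A_x|$. By (\ref{oneorbit}) the good slices have total measure at
least $|A|/2\geqq2\eta^p|B|$. For $y\in B$ let $Q_y$ be the set of good $x$ with $y\in A_x$. Since
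$|Q_y|\leqq(2L_n)^p$, we have $|Q_y|\geqq\eta^p$ on a subset of $B$ of measure at least
$(\eta/2L_n)^p|B|\geqq\kappa|B|$. Apply Lemma \ref{det} to these sets $Q_y$ and use Fubini's theorem. We find
good points $x_0,\dots,x_p$ with $D\geqq\Delta$ such that $I=\bigcap_tA_{x_t}$ has measure at least $\kappa^2|B|$.

Introduce coordinates $u_0,\dots,u_p\in\R^q$ by $(u,z)=\sum_t(u_t,-x_t\otimes u_t)$. The Jacobian is $D^q$.
The map $\tau_{x_t}$ forgets $u_t$ and has Jacobian $D^q$ in the other variables. The Loomis--Whitney
inequality for a product of $p+1$ measure spaces \cite{F} bounds the $p^{\rm th}$ power of the measure of a set
by the product of the measures of its projections along the factors. Here it gives
\[
(\kappa^2|B|)^p\Delta^q\leqq|I|^pD^q\leqq\prod_{t=0}^p|\tau_{x_t}I|\leqq(4\theta^q|B|)^{p+1}.
\]
Now use $|A|\geqq\eta^p|B|$, $4^{-p-1}\geqq\kappa$ and (\ref{numerical}):
\[
\frac{|A|}{(2L_n)^{p+q}}\geqq\kappa^{2p+2}(2L_n)^{-q}\theta^{-q(p+1)}\Delta^q\geqq\gamma_n^{-pq}.
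\]
The left side is the average measure of the $Z$--fibers of $A$ over $(x,u)\in[-L_n,L_n]^{p+q}$. This
contradicts the definition of $\Omega'$.
\end{proof}

\section{Unitary Representations}\label{sec-unitary}

\noindent
In this section we prove Theorem \ref{main1}. The restriction of $\pi$ to $\Gamma$ need not factor through
$\cE$. To obtain a representation of $\cE$ we pass to the commutant of the kernel.
\medskip

We use the standard form of a von Neumann algebra $\cN$; see \cite[Lemma 2.10 and Theorem 3.2]{H}. It is a
faithful normal representation on a Hilbert space $L^2(\cN)$ with the following properties. Each normal state
$\omega$ is the vector state of a canonical unit vector $\xi(\omega)$, and
\begin{equation}\label{PS}
\|\xi(\omega)-\xi(\omega')\|^2\leqq\|\omega-\omega'\| .
\end{equation}
Furthermore there is a unitary representation $\sigma$ of the automorphism group of $\cN$ such that
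$\sigma(\alpha)$ implements $\alpha$ and $\sigma(\alpha)\xi(\omega)=\xi(\omega\circ\alpha^{-1})$.

\begin{proof}[Proof of Theorem {\rm\ref{main1}}, part {\rm2}]
The moderate vectors of order $s$ form a $G$--invariant subspace $\cD_s$ of $\cD$, as we now check. It is
clearly a subspace, and $\|d\pi(Y)\pi(g)v\|=\|d\pi(\Ad(g^{-1})Y)v\|$. So it suffices to see that
(\ref{moderate}) passes from finite sets of real root vectors to their conjugates. To make this automatic we
adopt the convention, here and in the definitions of analytic and moderate vectors in Section \ref{sec-km},
that the finite sets $F$ are taken from the real root vectors for all $G$--conjugates of the Cartan
subalgebra. That collection is $\Ad(G)$--invariant, and so $\cD_s$ is $G$--invariant. In particular $\cD_s$
contains every vector that satisfies (\ref{moderate}) for all finite subsets of $\fg$.

Choose $k$ with $\log k>10(s+28)$. Apply Section \ref{sec-free} with $V=\fg$, so that $v_0$ is a real root
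vector. We claim that
\begin{equation}\label{vanish}
\langle v,d\pi(v_0)v\rangle=0\quad\text{for every unit vector } v\in\cD_s .
\end{equation}

Let $\Gamma_0$ be the kernel of $\Gamma\to\cE$ and let $\cN$ be the commutant of $\pi(\Gamma_0)$. Conjugation by
$\pi(\Gamma)$ preserves $\cN$ and defines an action of $\cE$ on $\cN$. So we have a unitary representation
$\sigma$ of $\cE$ on $L^2(\cN)$. It is continuous on the basic subgroups, because they act norm continuously on
normal states and the vectors $\xi(\omega)$ span $L^2(\cN)$. Let $\xi$ be the canonical vector of the state of
$\cN$ defined by $v$. Since $\|\pi(\exp rE_\iota)v-v\|\leqq|r|\,\|d\pi(E_\iota)v\|$, the inequality (\ref{PS})
gives (\ref{holder}). Thus Proposition \ref{spectral} applies to $\xi$.

The map $xv\mapsto x\xi$, $x\in\cN$, extended by zero on $(\cN v)^\perp$, is a partial isometry
$\Psi:\cH\to L^2(\cN)$ that intertwines the actions of $\cN$. For a $\Gamma_0$--fixed element $m\in\fg$ put
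$\xi_m=\Psi\,d\pi(m)v$. We show that
\begin{equation}\label{skew}
\langle\sigma(\bar g)\xi_m,\xi\rangle+\langle\sigma(\bar g)\xi,\xi_{gm}\rangle=0\qquad(g\in\Gamma).
\end{equation}
Let $\Pi_m$ be the orthogonal projection of $\cH\oplus\cH$ onto the closure of the graph of $d\pi(m)$. It lies
in $\Mat_2(\cN)$, and conjugation by $\pi(g)$ carries it to $\Pi_{gm}$. Skew--symmetry of $d\pi(m)$ says that
$\Pi_m\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)\Pi_m=0$. These relations also hold on
$L^2(\cN)\oplus L^2(\cN)$. There $\Pi_m$ fixes $(\xi,\xi_m)$, because $\Psi$ intertwines. Hence $\Pi_{gm}$ fixes
both $(\sigma(\bar g)\xi,\sigma(\bar g)\xi_m)$ and $(\xi,\xi_{gm})$. That proves (\ref{skew}).

Let $n$ be large and $d=k^n$. By Proposition \ref{coords} the elements $v_0$ and $m_w=m_{12}^w$, $|w|=n$, are
$\Gamma_0$--fixed. If $\bar g=e_{12}(z)$ with $z=\sum z_ww\in\cA_n$, then $gm_w=m_w-z_wv_0$. Write $\sigma(z)$ for
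$\sigma(e_{12}(z))$. Now (\ref{skew}) becomes
\begin{equation}\label{position}
z_w\langle\sigma(z)\xi,\xi_{v_0}\rangle
=\langle\sigma(z)\xi_{m_w},\xi\rangle+\langle\sigma(z)\xi,\xi_{m_w}\rangle .
\end{equation}
By Proposition \ref{coords} and (\ref{moderate}), $\|\xi_{m_w}\|\leqq C^n(n!)^s$ with $C$ independent of $n$ and $w$.

Consider the complex measure $\nu=\langle P_n(\cdot)\xi,\xi_{v_0}\rangle$ on $\R^d$. Its total mass is
$\langle v,d\pi(v_0)v\rangle$. By (\ref{position}), each partial derivative of $\nu$ is a measure of total variation
at most $4\pi C^n(n!)^s$. Apply the Gagliardo--Nirenberg inequality
$\|f\|_{d/(d-1)}\leqq\prod_w\|\partial_wf\|_1^{1/d}$ to mollifications of $\nu$. With H\"older's inequality it gives
\[
|\nu(S)|\leqq4\pi C^n(n!)^s\,|S|^{1/d}\quad\text{for every Borel set } S .
\]
Take for $S$ the set $S_n$ of Proposition \ref{spectral}. Then
\[
|\langle v,d\pi(v_0)v\rangle|\leqq\tfrac3n\,\|d\pi(v_0)v\|
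+4\pi C^n\,n^{(s+28-\frac1{10}\log k)\,n}.
\]
The right side tends to $0$, and (\ref{vanish}) follows.

The set of $Y\in\fg$ with $\langle v,d\pi(Y)v\rangle=0$ for all $v\in\cD_s$ is an $\Ad(G)$--invariant subspace. It
contains $v_0$, so it is $\fg$. By polarization $\langle d\pi(Y)v,v'\rangle=0$ for all $v,v'\in\cD_s$. If $Y$ is a
real root vector, $\langle\pi(\exp tY)v,v\rangle$ therefore has derivative zero for all $t$. Thus $v$ is $G$--fixed.
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{main1}}, part {\rm1}]
Let $v$ be analytic and $\cD_0=d\pi(\mathcal U(\fg))v$. The algebra $\fg$ acts on $\cD_0$ by skew--symmetric
operators, since its generators do. Let $\cD\subset\cH$ be the completion of $\cD_0$ for the seminorms
$\|d\pi(x)\,\cdot\,\|$, $x\in\mathcal U(\fg)$. Let $Y$ be a real root vector, and use the analytic estimate for
$F=\{Y,e_i,f_i\}$. It gives a $t_0>0$ such that $\sum t^nd\pi(Y)^nu/n!$ converges in $\cD$ for all $u\in\cD_0$ and
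$|t|<t_0$. The sum is $\pi(g)u$, where $g=\exp tY$. Termwise computation gives
$d\pi(x)\pi(g)u=\pi(g)d\pi(\Ad(g^{-1})x)u$. Hence $\pi(g)$ is continuous for the topology of $\cD$, preserves $\cD$,
and satisfies the same identity there. These elements $g$ generate $G$. So the closure of $\cD$ in $\cH$ carries a
differentiable representation, in which $v$ is moderate of order $1$. Now apply part 2.
\end{proof}

\section{Quasi--Invariant Measures}\label{sec-measure}

\noindent
In this section we prove Theorem \ref{main2} and Corollary \ref{cor}. The point is that a factorial bound now holds
automatically. It comes from a crude form of the classical estimate for logarithmic derivatives of polynomials.

\begin{lemma}\label{logder}
Let $f$ be a polynomial of degree at most $d$ on $\R$ with values in a euclidean space, and let $y>0$. Then
$\big|\{t\mid\|f'(t)\|>y\|f(t)\|\}\big|\leqq4d^2/y$.
\end{lemma}

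\begin{proof}
If $f$ is scalar, every such $t$ is within $d/y$ of a complex zero of $f$, so the measure is at most $2d^2/y$. In
general let $\chi$ be a standard Gaussian vector. If $\|f'(t)\|>y\|f(t)\|$, the two Gaussian variables
$\langle\chi,f'(t)\pm yf(t)\rangle$ are positively correlated. So
$|\langle\chi,f'(t)\rangle|>y|\langle\chi,f(t)\rangle|$ with probability at least $1/2$. Apply the scalar case to
$\langle\chi,f\rangle$ and use Fubini's theorem.
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{main2}}]
Let $\nu$ be a quasi--invariant probability measure on $V^*$. Apply Section \ref{sec-free} with $\log k>40$. For
$\zeta\in V^*$ put
\[
R_n(\zeta)^2=\sum_{|J|=n}\zeta(F_Jv_0)^2,\qquad
R_{n,\iota}(\zeta)^2=\sum_{|J|=n}\zeta(F_\iota F_Jv_0)^2 .
\]
Fix $\iota$ and write $\zeta_t=\exp(-tF_\iota)\zeta$. If $|J|=n$ then $F_Jv_0$ is annihilated by $E_\iota^{n+1}$ and has
$H_\iota$--weight $O(n)$. So $f(t)=(\zeta_t(F_Jv_0))_{|J|=n}$ is a polynomial of degree $O(n)$. We have
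$\|f(t)\|=R_n(\zeta_t)$ and $\|f'(t)\|=R_{n,\iota}(\zeta_t)$.

Let $\Omega$ be the set of $\zeta$ such that $R_{n,\iota}(\zeta)>n^4R_n(\zeta)$ for infinitely many $n$. By Lemma
\ref{logder} and the Borel--Cantelli lemma, $\{t\mid\zeta_t\in\Omega\}$ is a null set for every $\zeta$. By Fubini's
theorem some translate of $\Omega$ is $\nu$--null, and so $\nu(\Omega)=0$. Since $R_{n+1}^2=\sum_\iota R_{n,\iota}^2$,
for almost every $\zeta$ there is a constant $C$ with
\begin{equation}\label{growth}
R_n(\zeta)\leqq C^n(n!)^4\qquad(n\geqq1).
\end{equation}

On the $\Gamma$--invariant set where $\zeta(v_0)\ne0$ define
\[
\Phi(\zeta)=\zeta(v_0)^{-1}\sum\zeta(m_{ij}^w)\,w\varepsilon_{ij}\ \in N .
\]
By Proposition \ref{coords}, $\Phi(g\zeta)=\bar g\,\Phi(\zeta)$. By that Proposition and (\ref{growth}),
$\Phi(\zeta)\in\bigcup_C\cB_4(C)$ almost everywhere. Proposition \ref{nomeasure} now shows that the domain of $\Phi$ is
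a null set. Thus $\zeta(v_0)=0$ almost everywhere. By quasi--invariance the same holds with $gv_0$ in place of $v_0$,
for each $g\in G$. Countably many of these vectors span $V$, so $\zeta=0$ almost everywhere.
\end{proof}

\begin{proof}[Proof of Corollary {\rm\ref{cor}}]
A quasi--invariant probability measure on the given space pushes forward to one on $\mathbb P(V^*)$. Choose a Borel
section into $V^*\setminus\{0\}$ and multiply it by an independent Gaussian scalar. The resulting law is
quasi--invariant, contrary to Theorem \ref{main2}.

For the second assertion we may assume that the representation is cyclic, hence separable. The spectral theorem for
countably many commuting one parameter groups gives a $G$--covariant projection valued measure on $V^*$. By
separability some probability measure has the same null sets. That measure is quasi--invariant, so it is concentrated
at $0$.
\end{proof}

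\section{Spherical Functions and the Space $G/K$}\label{sec-sph}

\noindent
We now return to the symmetric space. Let $V_\lambda$ be the irreducible module with dominant integral highest weight
$\lambda\ne0$. Its contravariant form is $K$--invariant. So it restricts to a nonzero $K$--fixed functional $e^*$ on
$V_{2\lambda}\subset V_\lambda\otimes V_\lambda$, the analog of the functional at the end of \cite{DOW}. The closure of
the orbit of $\R e^*$ in $\mathbb P(V_{2\lambda}^*)$ plays the role of a Satake compactification of $G/K$. By Corollary
\ref{cor} it has no quasi--invariant measure, and neither does any $G$--space that maps to it. The same is true of the
thick flag manifolds, which embed in the spaces $\mathbb P(V_\lambda^*)$.
\medskip

For $K$--finite vectors no differentiability is needed, and the argument is elementary.

\begin{proposition}
In a unitary representation of $G$ every $K$--finite vector is $G$--fixed. In particular the only function of the form
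{\rm(\ref{spherical})} is the constant $1$.
\end{proposition}

\begin{proof}
Let $\Pi$ be the projection onto a finite dimensional $K$--invariant subspace $\cH_0$. The function
$\chi(H)=\mathrm{tr}(\Pi\,\pi(\exp H))$ is continuous and $W$--invariant on the span of the coroots. Take a separated
pair $\beta_0,\beta_1$. On the plane spanned by $H_0$ and $H_1$ the element $s_{\beta_0}s_{\beta_1}$ has determinant $1$
and trace $b_{01}^2-2>2$. So each of its two eigenlines is contracted to $0$ by it or by its inverse. Hence
$\chi=\dim\cH_0$ on these lines, and $\exp(\R H_0)$ acts trivially on $\cH_0$. After conjugation by $K$, the same holds
for $\exp(\R h_i)$ for some $i$. By Mautner's lemma, $\exp(\R e_j)$ and $\exp(\R f_j)$ act trivially on $\cH_0$ whenever
$[h_i,e_j]\ne0$, and then so does $\exp(\R h_j)$. The Dynkin diagram is connected, so $G$ acts trivially on $\cH_0$.
\end{proof}

Proposition \ref{nomeasure} also has a consequence outside Kac--Moody theory. The elements of $N$ that, together with
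their inverses, have absolutely summable coefficients form a separable Banach--Lie group. For $k\geqq10^5$ no probability
measure on that group is quasi--invariant under its $6k$ basic one parameter subgroups. By contrast, heat kernel measures
on infinite dimensional Heisenberg groups are quasi--invariant under a dense connected subgroup \cite{DG}.
\medskip

Two questions remain. One concerns indefinite type in rank two, where large separated families are not available. The
other is whether $G$ has any nontrivial continuous unitary representation. If it has one without fixed vectors, then by
our results that representation has no nonzero analytic, moderate or $K$--finite vector.

\end{document}
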